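\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\KO{\mathrm{KO}}
\newcommand\ko{\mathrm{ko}}
\newcommand\BP{\mathrm{BP}}
\newcommand\MSpin{\mathrm{MSpin}}
\newcommand\pt{\mathrm{pt}}
\newcommand\Om{\Omega^{\mathrm{spin}}}
\newcommand\Ah{\hat{\mathcal A}}
\newcommand\cM{\mathcal M}
\newcommand\cH{\mathcal H}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Optimal Characteristic Varieties\\ for Real Vector Bundles}}
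\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hu proved that the stable class of a real vector bundle over a finite complex $X$ is determined by its Dirac indices over finitely many spin manifolds and spin $\ZZ_r$-manifolds mapping to $X$. We determine how many manifolds are needed and how large they must be. One manifold for each cyclic summand of $\KO^0(X)$ suffices, and then every list of indices occurs. The least dimension that works for all $d$-dimensional complexes is $\frac43d+O(\log d)$, and we compute it exactly for infinitely many $d$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Main results}

This paper asks how economically real vector bundles can be classified by indices of Dirac operators. Ordinary cohomology suggests an answer. A cohomology class on a $d$-dimensional complex is determined by its periods over cycles and mod $r$ cycles of dimension at most $d$, and one cycle for each generator is enough. We show that the count carries over to vector bundles, while the dimension has to grow by the factor $4/3$.

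We first recall the invariants. Let $X$ be a finite CW-complex, and let $\Lambda$ be $\ZZ$ or $\ZZ_r=\ZZ/r\ZZ$. A \textbf{spin $\ZZ$-cycle} in $X$ is a closed spin manifold $M$ with a map to $X$. In a \textbf{spin $\ZZ_r$-cycle}, $M$ may have a boundary consisting of $r$ copies of one closed spin manifold, all mapped in the same way. A real bundle $E$ over $X$ twists the Dirac operator of an $n$-dimensional cycle $M$, and the real index of the twisted operator is an element
\[
\langle M|E\rangle\in \KO_n(\pt;\Lambda).
\]
For $\Lambda=\ZZ$ these are the \textbf{integer} and \textbf{parity invariants} of \cite{Hu}. For $\Lambda=\ZZ_r$ and $4\mid n$ they are the \textbf{angle invariants}, with values in $\ZZ_r\subset\QQ/\ZZ$. A \textbf{characteristic variety} for $X$ is a finite family of cycles whose invariants separate the elements of $\KO^0(X)$.

The main theorem of Hu \cite{Hu} states that a characteristic variety always exists. Finiteness comes from a Noetherian argument, which controls neither the number of cycles nor their dimensions. To state our version, put $a=\lfloor d/4\rfloor$ and
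\begin{equation}\label{eq:Nplus}
k_+=\min\{k\ge0:\ \nu_3((6k+6)!)\ge a-1\},\qquad N_+(d)=4a+4k_+,
\end{equation}
where $\nu_p$ is the $p$-adic valuation. Legendre's formula gives $N_+(d)=\frac43d+O(\log d)$.

\begin{thmx}\label{thm1}
Let $X$ be a finite CW-complex of dimension at most $d$. Let $n\ge N_+(d)$ with $n\equiv4\bmod 8$.
\begin{enumerate}
\item Every homomorphism $\KO^0(X)\to\Lambda$, where $\Lambda=\ZZ$ or $\ZZ_r$, equals $\langle M|-\rangle$ for a single $n$-dimensional spin $\Lambda$-cycle $M$.
\item Let $t$ be the minimal number of generators of $\KO^0(X)$. There are $n$-dimensional spin $\Lambda_i$-cycles $M_i$, $1\le i\le t$, such that
\[
\KO^0(X)\to\Lambda_1\oplus\dots\oplus\Lambda_t,\qquad E\mapsto(\langle M_1|E\rangle,\dots,\langle M_t|E\rangle)
\]
is an isomorphism. No characteristic variety has fewer than $t$ members.
\end{enumerate}
\end{thmx}

The factor $4/3$ cannot be lowered, even if we allow arbitrarily many cycles of mixed dimensions. Let $N(d)$ be the least $n$ such that every finite complex of dimension at most $d$ has a characteristic variety whose members have dimension at most $n$.

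\begin{thmx}\label{thm2}
For $d\ge4$ and $a=\lfloor d/4\rfloor$,
\[
4a+4\sum_{i\ge2}\Big\lfloor\frac{2a-2}{3^i}\Big\rfloor\ \le\ N(d)\ \le\ N_+(d)+4 .
\]
In particular $N(d)=\frac43d+O(\log d)$. Moreover, for every $i\ge1$,
\[
N(d)=8\cdot3^i+4\qquad\text{when}\qquad 2\cdot3^{i+1}+6\le d\le2\cdot3^{i+1}+9 .
\]
\end{thmx}

For instance, some $24$-dimensional complex carries a stably non-trivial bundle which no cycle of dimension less than $28$ distinguishes from a trivial one. For general $d$ our two bounds differ by $O(\log d)$, and we do not determine $N(d)$ within this gap.

Hu's theorem is the real counterpart of results on complex bundles by Freed \cite{Fr} and Simons--Sullivan \cite{SS}. Su \cite{Su} has since treated real bundles with connection. To our knowledge these works do not bound the dimension of the cycles. As in \cite{Hu}, Anderson duality reduces the problem to representing $\KO$-homology classes by spin cycles. Hopkins and Hovey \cite{HH}, following Conner and Floyd \cite{CF}, showed that a class becomes representable after multiplication by some power of the Bott element. Theorem \ref{thm1} rests on an effective form of this fact.

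\begin{thmx}\label{thm3}
Let $X$ be a finite CW-complex of dimension at most $d$, and let $\Lambda=\ZZ$ or $\ZZ_r$. The Atiyah--Bott--Shapiro map
$\Ah:\Om_n(X;\Lambda)\to\KO_n(X;\Lambda)$
is surjective for all $n\ge N_+(d)$ divisible by $4$.
\end{thmx}

The classical Conner--Floyd splitting gives this only for $n$ at least about $2d$; see Example \ref{ex:manifold}. The difficulty lies at odd primes, where bordism need not surject onto connective K-homology \cite{CS,JW}. The constant $4/3$ is $1+1/p$ for $p=3$. The closest quantitative results we know concern Steenrod's problem of realizing a \emph{multiple} of an ordinary homology class by a manifold. There Rozhdestvenskii \cite{Ro} proved a factorial lower bound which matches, asymptotically on a logarithmic scale, the upper bound of Brumfiel and Buchstaber. Theorem \ref{thm2} is an analogue with powers of the Bott element in place of powers of $p$. The methods are different.

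\subsection{Organization}
Section \ref{sec2} constructs a linear functional on $\BP_*\BP$ that is integral in a large range of degrees. Section \ref{sec3} realizes it by a map of spectra and uses it to lift K-homology classes to bordism. Section \ref{sec4} constructs the bundles that give the lower bound. Section \ref{sec5} proves the three theorems and ends with examples.

\section{An integral functional}\label{sec2}

This section is purely algebraic. Fix an odd prime $p$ and put $q=2p-2$. Standard facts about $\BP$, formal group laws and the Adams spectral sequence are taken from \cite[Chapters 2--4 and Appendix A2]{Ra}.

Let $R=\BP_*=\ZZ_{(p)}[v_1,v_2,\dots]$ with Hazewinkel's generators, let $R_\QQ=R\otimes\QQ$, and let $I=(p,v_1,v_2,\dots)$. The universal $p$-typical formal group law $F$ has logarithm $\log x=\sum l_ix^{p^i}$, and $\BP_*\BP=R[t_1,t_2,\dots]$. With $l_0=t_0=1$,
\begin{equation}\label{eq:BP}
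pl_n=\sum_{0\le i<n}l_iv_{n-i}^{p^i},\qquad \eta_R(l_n)=\sum_{0\le i\le n}l_it_{n-i}^{p^i}.
\end{equation}
Let $G$ be the law over $\ZZ_{(p)}[w]$ obtained from $F$ by $v_1\mapsto w$ and $v_i\mapsto0$ for $i\ge2$. If $w=\beta^{p-1}$, its logarithm is $\sum\beta^{p^n-1}y^{p^n}/p^n$. Thus $G$ is the $p$-typification of the multiplicative law $y+y'+\beta yy'$, and the two are strictly isomorphic over $\ZZ_{(p)}[\beta]$.

For $k\ge0$ put
\begin{equation}\label{eq:ak}
m=(p-1)(k+1),\qquad a_p(k)=1+m+\nu_p(m!)=1+\nu_p((pm)!).
\end{equation}
Since $\nu_p(m!)<m/(p-1)$, we have $a_p(k)\le pk+p$.

\begin{proposition}\label{prop:functional}
There is an $R$-linear map $\lambda:\BP_*\BP\to R_\QQ$, raising degree by $qk$, such that
\begin{enumerate}
\item $\lambda$ vanishes on the ideal generated by the $\eta_R(v_i)$, $i\ge2$;
\item $\lambda$ sends every monomial in the $t_i$ of degree at most $qa_p(k)$ into $I^k\subset R$;
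\item $\lambda(1)\equiv-v_1^k\bmod pR$.
\end{enumerate}
\end{proposition}

\subsection{Invariant differential operators}
The series $\log'(x)$ is a unit of $R[[x]]$, and $\partial=\log'(x)^{-1}\,d/dx$ is the invariant derivation of $F$. For $f\in R_\QQ[\beta]$ and $g\in R_\QQ[[x]]$, put
\[
\langle f,g\rangle=(f(\partial)g)(0),\qquad A=\{f\in R_\QQ[\beta]:\ \langle f,R[[x]]\rangle\subset R\}.
\]
The degrees are $|\beta|=2$ and $|x|=-2$. By translation invariance, $f\in A$ if and only if $f(\partial)$ preserves $R[[x]]$. Hence $A$ is a ring containing $R[\beta]$.

In the coordinate $\log x$, the operator $\partial$ is ordinary differentiation. Therefore
\begin{equation}\label{eq:scale}
\langle f(p\beta),g\rangle=\langle f,g([p]_F(x))\rangle .
\end{equation}
Define polynomials $\beta_j$ by $e^{\beta\log y}=\sum_j\beta_jy^j$. By Taylor's formula, $\langle\beta_j,g\rangle$ is the coefficient of $x^j$ in $g$, so $\beta_j\in A$. Differentiating $j$ times in $y$ shows that $j!\beta_j$ is a monic polynomial of degree $j$ in $R[\beta]$. It has no constant term if $j>0$.

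Put $h=(x\log'(x))^{p-1}\in R[[x]]$.

\begin{lemma}\label{lem:modp}
Let $f\in A$, and suppose $\beta^cf\in pA$ for some $c\ge1$.
\begin{enumerate}
\item If $f(p\beta)\in pA$, then $f\in pA$.
\item If $f(0)=0$, then $\langle f,h\rangle\in pR$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $R/p$ embeds in $\overline R=(R/p)[v_1^{-1}]$, and $f$ induces a functional on $\overline R[[x]]$. Over $\overline R$ the operator $\partial^p$ is an invariant derivation, hence a constant multiple of $\partial$. The constant is $(\partial^px)(0)=-p!\,l_1\equiv v_1$, so
\begin{equation}\label{eq:hasse}
\partial^p=v_1\partial .
\end{equation}
Thus $\partial$ and $\partial^c$ have the same image, and $f$ vanishes on it.

(i) For any $g$, the series $g-v_1^{-1}\partial^{p-1}g$ is killed by $\partial$, so it is a series in $x^p$. Since $[p]_F(x)$ is a series in $x^p$ with leading term $v_1x^p$, it is also a series in $[p]_F(x)$. By \eqref{eq:scale}, $f$ vanishes on it. Hence $\langle f,g\rangle=0$ in $\overline R$.

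(ii) Let $u=(\partial x)/x\in\overline R((x))$. Jacobson's identity $(\partial+u)^p=\partial^p+u^p+\partial^{p-1}(u)$ holds in characteristic $p$, and $\partial+u=x^{-1}\circ\partial\circ x$. Applying both sides to $1$ gives $v_1u=u^p+\partial^{p-1}u$. Since $h=u^{-p}u$ and $\partial$ kills $u^{-p}$, we obtain
\begin{equation}\label{eq:h}
\partial^{p-1}h=v_1h-1 .
\end{equation}
Therefore $v_1\langle f,h\rangle=\langle f,1\rangle=f(0)=0$ in $\overline R$.
\end{proof}

\subsection{Estimates}
For an element of $R_\QQ[\beta]$, let $\omega$ be the minimum, over its terms $c\,v_1^{i_1}v_2^{i_2}\cdots\beta^j$ with $c\in\QQ$, of
\[
\nu_p(c)+i_1+i_2+\dots+\frac{j}{p-1}.
\]
This is a valuation, and $I^k=\{c\in R:\omega(c)\ge k\}$. By \eqref{eq:BP}, $p^il_i\in R$ and $\omega(l_i)\ge0$.

Let $\varepsilon:\BP_*\BP\to R_\QQ[\beta]$ be the $R$-algebra map whose rationalization sends $\eta_R(l_n)$ to $\beta^{p^n-1}/p^n$. It kills $\eta_R(v_i)$ for $i\ge2$.

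\begin{lemma}\label{lem:monomial}
Let $f$ be the image under $\varepsilon$ of a monomial in the $t_i$ of degree $qj$. Then $p^jf\in R[\beta]$, $\omega(f)\ge0$, and $\beta^cf\in A$ for large $c$.
\end{lemma}
\begin{proof}
Put $e_n=(p^n-1)/(p-1)$, so that $|t_n|=qe_n$. By \eqref{eq:BP},
\[
\varepsilon(t_n)=\beta^{p^n-1}/p^n-\sum_{1\le i\le n}l_i\,\varepsilon(t_{n-i})^{p^i}.
\]
The first two claims follow by induction, since $i\le e_i$ and $e_i+p^ie_{n-i}=e_n$.

The series $(e^{\beta\log x}-1)/\beta$ is a strict isomorphism from $F$ to the multiplicative law over $A[\beta^{-1}]$. So $F$ and $G$ are strictly isomorphic over this ring. The isomorphism is classified by a ring map $\BP_*\BP\to A[\beta^{-1}]$. This map agrees with $\varepsilon$ on the images of the two units, hence everywhere, and the last claim follows.
\end{proof}

\begin{lemma}\label{lem:hestimate}
For all $f\in R_\QQ[\beta]$ we have $\omega(\langle f,h\rangle)\ge\omega(f)-1$.
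\end{lemma}
\begin{proof}
Let $\cH_e$ consist of the series $g$ whose ordinary derivatives satisfy $\omega(g^{(j)}(0))\ge(j-e)/(p-1)$ for all $j$. Leibniz's rule gives $\cH_e\cH_{e'}\subset\cH_{e+e'}$, and $d/dx$ maps $\cH_e$ to $\cH_{e-1}$. Both $x$ and $\log x$ lie in $\cH_1$, because $\nu_p((p^i)!)=(p^i-1)/(p-1)$. Hence $\log'\in\cH_0$, and $1/\log'\in\cH_0$ by the geometric series. It follows that $h\in\cH_{p-1}$ and $\partial\cH_e\subset\cH_{e-1}$. Thus $\omega((\partial^jh)(0))\ge j/(p-1)-1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:functional}}
With $m$ as in \eqref{eq:ak}, define
\[
P(\beta)=p^m\,m!\,\beta_m(\beta/p),\qquad \lambda(y)=\langle P\,\varepsilon(y),h\rangle .
\]
The polynomial $P$ has the form $\sum_{j=1}^mp^{m-j}c_j\beta^j$ with $c_j\in R$ and $c_m=1$. The degree of $\lambda$ is $2m-2(p-1)=qk$, and (i) is clear. By \eqref{eq:hasse} and \eqref{eq:h},
\[
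\lambda(1)\equiv(\partial^mh)(0)\equiv v_1^k(\partial^{p-1}h)(0)\equiv-v_1^k\pmod p,
\]
which is (iii).

For (ii), let $f$ be as in Lemma \ref{lem:monomial} with $j\le a_p(k)$, and put $f_1=pPf$. Then $\beta^cf_1\in pA$ for large $c$. Also
\[
f_1(p\beta)=\beta_m\cdot p^{m+1}m!\,f(p\beta)\in A,
\]
because $\nu_p(p^{m+1}m!)=a_p(k)\ge j$. Let $s\ge0$ be minimal with $p^sf_1\in A$. If $s>0$, Lemma \ref{lem:modp}(i) gives $p^sf_1\in pA$, contradicting minimality. So $f_1\in A$. Since $f_1(0)=0$, Lemma \ref{lem:modp}(ii) gives $\langle Pf,h\rangle\in R$. Finally $\omega(Pf)\ge m/(p-1)=k+1$, so $\langle Pf,h\rangle\in I^k$ by Lemma \ref{lem:hestimate}.\qed

\begin{remark}
The ring $A$ is $\BP_*(\mathbb{CP}^\infty)$, and inverting $\beta$ in it is the algebra behind Snaith's description of K-theory \cite{Sn}. Our model for $\lambda$ is the first Conner--Floyd Chern class \cite{CF} on an iterated suspension, which corresponds to $\langle\beta^m\varepsilon(-),x\rangle$. Replacing $\beta^m$ by $P$ gains the term $\nu_p(m!)$ in \eqref{eq:ak}.
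\end{remark}

\section{Lifting K-homology classes to bordism}\label{sec3}

We now turn $\lambda$ into a map of spectra. In this section spectra are $p$-local and $H^*$ denotes mod $p$ cohomology. Skeleta are taken in minimal cell structures, so the cohomology of a skeleton is the truncation of the cohomology of the whole spectrum.

Let $\ell$ be the connective Adams summand, with $\ell_*=\ZZ_{(p)}[w]$. Let $\rho:\BP\to\ell$ be the ring map with $\rho(v_1)=w$ and $\rho(v_i)=0$ for $i\ge2$. Let $J$ be its fiber.

\begin{theorem}\label{thm:lift}
Let $X$ be a finite spectrum without cells of negative dimension. If $n_0\le qa_p(k)$, then $w^k\ell_{n_0}(X)$ lies in the image of $\rho:\BP_{n_0+qk}(X)\to\ell_{n_0+qk}(X)$.
\end{theorem}

Proposition \ref{prop:functional}(i) says that $\lambda$ vanishes rationally on $J$. The work is to remove the word ``rationally''.

\subsection{Cohomology of the fiber}
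Let $\mathcal P^K$ and $Q_i$ denote Milnor's operations, with $|Q_i|=2p^i-1$. The module $H^*\BP$ has basis $\mathcal P^K$. The module $\cM=H^*\ell$ is the quotient of the Steenrod algebra by the left ideal generated by $Q_0$ and $Q_1$. It has basis
\[
\mathcal P^KQ_{i_1}\cdots Q_{i_\sigma},\qquad 2\le i_1<\dots<i_\sigma .
\]
Write $\cM=\bigoplus\cM_\sigma$ for the grading by the number $\sigma$ of Bocksteins. Each $Q_i$ raises $\sigma$ by one. The map $\rho^*$ is the projection onto $\cM_0$. Hence $J\to\BP$ is zero in cohomology, and $H^*J$ is $\cM_{\ge1}$ with degrees lowered by one.

\begin{lemma}\label{lem:margolis}
\begin{enumerate}
\item For $i=0,1$ and $\sigma\ge1$, the kernel of $Q_i$ on $\cM_\sigma$ is $Q_i\cM_{\sigma-1}$.
\item If $\sigma\ge2$ and $z\in\cM_\sigma$ is killed by $Q_0$ and $Q_1$, then $z\in Q_1Q_0\cM_{\sigma-2}$.
\item There are a connective spectrum $Z$ of finite type with only even cells and a map $Z\to J$ whose kernel in cohomology is $\cM_{\ge2}$.
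\end{enumerate}
\end{lemma}
\begin{proof}
(i) The dual of $\cM$ is the free graded-commutative algebra on the conjugate Milnor generators $\bar\xi_j$ for $j\ge1$ and $\bar\tau_j$ for $j\ge2$. The operations act by derivations that kill the $\bar\xi_j$, with $Q_0\bar\tau_j=\pm\bar\xi_j$ and $Q_1\bar\tau_j=\pm\bar\xi_{j-1}^p$. These are Koszul complexes of regular sequences.

(ii) Induct on the degree of $z$. By (i), $z=Q_1b$. The element $Q_0b\in\cM_\sigma$ has smaller degree and is killed by $Q_0$ and $Q_1$, so $Q_0b=Q_1Q_0c$. Then $Q_0(b+Q_1c)=0$. By (i), $b+Q_1c=Q_0c'$, and so $z=Q_1Q_0c'$.

(iii) Take $Z=\bigvee_{i\ge2}\Sigma^{|v_i|}\BP$. Since $\rho(v_i)=0$, multiplication by $v_i$ lifts to $J$, and these lifts define $Z\to J$. The $Q_i$ act trivially on $H^*Z$, so $\cM_{\ge2}$ maps to zero. As $v_i$ is detected by $Q_i$, the class $Q_i\in\cM_1$ restricts to a generator on the $i$-th summand. It restricts to zero on later summands for degree reasons. Hence $\cM_1\to H^*Z$ is triangular in the basis $\mathcal P^KQ_i$, and is an isomorphism.
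\end{proof}

\subsection{Vanishing of the obstruction}
Let $S=\FF_p[\bar v_0,\bar v_1,\dots]$ with $|\bar v_i|=2p^i-2$, and let $S_s$ be spanned by the monomials of length $s$. For a finite spectrum $T$, the $E_2$-term of the Adams spectral sequence for $\BP^*(T)$ is the cohomology of
\[
H^*T\otimes S,\qquad \delta(z\otimes\mu)=\sum_iQ_iz\otimes\bar v_i\mu .
\]
Here $H^*T\otimes S_s$ has filtration $s$. Up to units, multiplication by $\bar v_0$ represents multiplication by $p$, and multiplication by $\bar v_i$ represents multiplication by $v_i$. The Adams filtration is Hausdorff, since the groups $\BP^j(T)$ are finitely generated over $\ZZ_{(p)}$.

For the rest of this section put
\[
a=a_p(k),\qquad T=J^{(qa+q-1)},\qquad T'=J^{(qa-1)}.
\]

\begin{proposition}\label{prop:vanish}
Every torsion element of $\BP^{-qk}(T)$ of Adams filtration at least $k+1$ restricts to zero on $T'$.
\end{proposition}
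\begin{proof}
Let $o$ be a torsion element of filtration at least $s$, where $s\ge k+1$. We will find a torsion element $o'$, zero on $T'$, such that $o-o'$ has filtration at least $s+1$. Iterating shows that $o|_{T'}$ has infinite filtration, so it vanishes.

Represent $o$ in filtration $s$ by a cocycle
\[
z=\sum_{j\le a}z_j,\qquad z_j\in H^{qj}T\otimes S_s,
\]
where the monomials occurring in $z_j$ have degree $q(k+j)$.

\emph{Step 1: $z$ lies in $\cM_{\ge2}\otimes S$.} The map of Lemma \ref{lem:margolis}(iii) restricts to $Z^{(qa)}\to T$. The group $\BP^*(Z^{(qa)})$ is torsion-free, so $o$ pulls back to zero. For $Z^{(qa)}$ we have $\delta=0$, and the spectral sequence collapses. Hence $z$ itself pulls back to zero, as required.

\emph{Step 2: we may assume $z=z_a$.} Let $j$ be minimal with $z_j\ne0$, and suppose $j<a$. The components of $\delta z=0$ in $H^{qj+1}T$ and $H^{qj+q+1}T$ are
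\[
\bar v_0Q_0z_j=0,\qquad \bar v_1Q_1z_j+\bar v_0Q_0z_{j+1}=0 .
\]
In these degrees $H^*T=H^*J$. Write $z_j=\bar v_0y+y'$, where $y'$ does not involve $\bar v_0$. The two equations give $Q_0y=0$ and $Q_0y'=Q_1y'=0$.

A monomial of length $s$ in $\bar v_2,\bar v_3,\dots$ has degree at least $q(p+1)(k+1)$. This exceeds $q(k+j)$, because $j<a\le pk+p$. So $y'$ is divisible by $\bar v_1$. By Lemma \ref{lem:margolis}(i) and (ii), we can write $y=Q_0u$ and $y'=\bar v_1Q_1Q_0u'$ with $u$ and $Q_0u'$ in $H^*T\otimes S_{s-1}$. Then $\delta(u+Q_0u')$ lies in $\cM_{\ge2}\otimes S$ and equals $z_j$ plus terms in $H^{>qj}T\otimes S$. Subtracting it from $z$ increases $j$.

\emph{Step 3: construction of $o'$.} Now $z=z_a$ and $Q_0z=0$, so $z=\sum_\mu Q_0u_\mu\otimes\mu$ with $u_\mu\in H^{qa-1}T$. Since $T$ has dimension less than $qa+q$, the Thom map
\[
\BP^{qa}(T)\to H^{qa}(T;\ZZ_{(p)})
\]
is an isomorphism. Let $o_\mu\in\BP^{qa}(T)$ correspond to the integral Bockstein of $u_\mu$. It is killed by $p$ and represented by $Q_0u_\mu\otimes1$. It vanishes on $T'$ for dimension reasons. Multiply each $o_\mu$ by an element of $I^s$ represented by $\mu$, and let $o'$ be the sum. Then $o'$ is represented by $z$, so $o-o'$ has filtration at least $s+1$.
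\end{proof}

\subsection{Proof of Theorem \ref{thm:lift}}
Let $B=\BP^{(qa)}=\BP^{(qa+q-1)}$. The module $\BP_*B$ is free on the monomials in the $t_i$ of degree at most $qa$, and $\BP^*B$ is its dual. So Proposition \ref{prop:functional}(ii) gives a class $\lambda\in\BP^{-qk}(B)$ lying in $I^k\BP^*B$. Its Adams filtration is at least $k$.

The map $J\to\BP$ restricts to a map $T\to B$ which is zero in cohomology. The pullback $o\in\BP^{-qk}(T)$ of $\lambda$ therefore has filtration at least $k+1$. The image of $\BP_*T$ in $\BP_*\BP$ lies in the kernel of $\rho_*$, which is rationally generated by the $\eta_R(v_i)$ with $i\ge2$. By Proposition \ref{prop:functional}(i), $o$ is rationally zero, hence torsion. By Proposition \ref{prop:vanish}, $\lambda$ extends over the cofiber $Y$ of $T'\to B$, giving
\[
\tilde\lambda:\Sigma^{qk}Y\to\BP .
\]

Comparing cofiber sequences gives a map $\iota:Y\to\ell$ which identifies $H^*Y$ with $H^{\le qa}\ell$. Hence every map to $\ell$ from a finite spectrum of dimension at most $qa$ factors through $\iota$.

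The map $w^k:\Sigma^{qk}\ell\to\ell$ is the $(qk-1)$-connected cover. So $\rho\tilde\lambda=w^k\iota\theta$ for some $\theta:Y\to Y$. By Proposition \ref{prop:functional}(iii), $\theta$ acts by $-1$ on $H^0Y$. This group generates $H^*Y$ over the Steenrod algebra, so $\theta$ is an equivalence. Thus $\tilde\lambda\theta^{-1}$ is a lift of $w^k\iota$ to $\BP$.

Finally, a class in $\ell_{n_0}(X)$ is a map $\Sigma^{n_0}DX\to\ell$, where $DX$ is the Spanier--Whitehead dual. The source has dimension at most $n_0\le qa$, so the map factors through $\iota$. Its product with $w^k$ therefore lifts to $\BP$.\qed

\section{Bundles with vanishing invariants}\label{sec4}

For the lower bound we build a space with two cobordism classes satisfying $cu_0=v_1^ku$, where $c\equiv\pm v_2^k\bmod(p,v_1)$. Every period of $u_0$ is then divisible by $v_1^k$, so the periods over cycles of small dimension vanish. The point is to keep the space low-dimensional while $u_0$ survives in K-theory.

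\subsection{A relation of small weight}
The ring $\Gamma=\ell_*\BP$ is polynomial over $\ell_*$ and contains $R$. The two complex orientations of $\ell\wedge\BP$ differ by a series $b(s)=\sum_{i\ge1}b_is^i$ with $b_1=1$. The $b_i$ generate $\Gamma$ over $\ell_*$, and
\begin{equation}\label{eq:RW}
b([p]_G(s))=[p]_F(b(s)).
\end{equation}
This is the stable form of the main relation of Ravenel and Wilson \cite{RW}. The coefficient of $s^p$ gives
\begin{equation}\label{eq:wv}
w-v_1=pb_p .
\end{equation}

Define the \textbf{weight} of a monomial $w^eb_{i_1}\cdots b_{i_j}$, $j\ge0$, to be $(p-1)e+i_1+\dots+i_j$. Let $\Gamma_D$ be the $R$-span of the monomials of weight at most $D$. Then $\Gamma_D\Gamma_{D'}\subset\Gamma_{D+D'}$ and $\bigcup_D\Gamma_D=\Gamma$.

\begin{lemma}\label{lem:relation}
Let $m\ge0$ be any integer and $k=\nu_p(m!)$. There are homogeneous elements $f\in\Gamma_{pm}$ and $c\in R$ such that
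\[
c\equiv\pm v_2^k\bmod(p,v_1),\qquad v_1^kf-c\in p\Gamma .
\]
\end{lemma}
\begin{proof}
Expanding $m$ in base $p$ and taking products reduces us to $m=p^i$, where $k=(m-1)/(p-1)$. We work in the domain $\Gamma/p$, in which $v_1=w\ne0$, and invert $v_1$. Then $[p]_G(s)=v_1s^p$ and $[p]_F(x)=V(x^p)$, where
\[
V(z)=v_1z+\sum_{j\ge p}\alpha_jz^j,\qquad \alpha_j\in R/p,\qquad\alpha_p\equiv v_2\bmod v_1 .
\]
The terms with $1<j<p$ vanish for degree reasons. Equation \eqref{eq:RW} becomes $b(v_1z)=V(\sum b_j^pz^j)$. Substituting $z=v_1^{-1}b^{-1}(v_1x)$ gives
\[
V^{-1}(v_1x)=\sum_jb_j^p\,\big(v_1^{-1}b^{-1}(v_1x)\big)^j ,
\]
where $V^{-1}$ and $b^{-1}$ are compositional inverses. We compare coefficients of $x^m$.

On the right, the $j$-th term contributes $b_j^pv_1^{m-j}$ times an integral combination of monomials $b_{i_1}\cdots b_{i_s}$, with all indices at least $2$ and $\sum(i_\nu-1)=m-j$. The weight is at most $pj+2(m-j)\le pm$. So the coefficient is the reduction of some $f\in\Gamma_{pm}$.

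The left side is the inverse of the series $z+\sum_{j\ge p}(\alpha_j/v_1)z^j$. Its coefficient is an integral combination of products of factors $\alpha_j/v_1$ with $\sum(j-1)=m-1$. Such a product has at most $k$ factors, with equality only for $(\alpha_p/v_1)^k$. That product occurs with coefficient $\pm1$, because the inverse of $z+z^p$ modulo $p$ is $x-x^p+x^{p^2}-\cdots$. So the coefficient is $c/v_1^k$ with $c$ as stated.
\end{proof}

\subsection{Imposing the relation on a space}
Let $Z$ be a pointed finite complex. A class $u\in\widetilde{\BP}{}^{2j}(Z)$ induces a map $u_*:\tilde\ell_{2D}(Z)\to\ell_{2D-2j}\BP$.

\begin{lemma}\label{lem:realize}
Every homogeneous element of $\Gamma_D$ equals $u_*\xi$ for some pointed finite complex $Z$, some $u$ of even degree, and some $\xi\in\tilde\ell_{2D}(Z)$.
\end{lemma}
\begin{proof}
The element $b_i$ is the image, under the $\BP$-orientation, of the class in $\tilde\ell_{2i}(\mathbb{CP}^i)$ dual to $s^i$. Pad a given monomial with factors $b_1=1$ until its weight is $D$. Take the corresponding smash product of projective spaces, which is $S^0$ if there are no factors $b_i$. Multiply the homology class by the required power of $w$, and the cohomology class by the coefficient from $R$. For sums, take wedges.
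\end{proof}

Let $W=\Omega^\infty\Sigma^{2j+1}\BP$. Wilson \cite{Wi} proved that $H_*(W;\ZZ_{(p)})$ is torsion-free for every $j\in\ZZ$. So the Atiyah--Hirzebruch spectral sequence collapses, and $\tilde\ell_*W$ is a free $\ell_*$-module. A class $\kappa\in\widetilde{\BP}{}^{2j}(Z)$ corresponds to a map $\hat\kappa:\Sigma Z\to W$.

\begin{lemma}\label{lem:unstable}
Let $\xi\in\tilde\ell_{2D}(Z)$. If $\kappa_*\xi\in\Gamma_{D-1}\cap p\Gamma$, then $\hat\kappa_*(\Sigma\xi)\in p\,\tilde\ell_*W$.
\end{lemma}
\begin{proof}
Put $g=\kappa_*\xi$. By \eqref{eq:wv}, $w^e-v_1^e\in p\Gamma_{e(p-1)+1}$. Also $g\in p\Gamma_{D'}$ for some $D'$. So for large $e$,
\[
w^eg=(w^e-v_1^e)g+v_1^eg\in p\Gamma_{D+e(p-1)} .
\]
By Lemma \ref{lem:realize}, $w^eg=p\kappa'_*\xi'$ with $\xi'\in\tilde\ell_{2D+qe}(Z')$ and $\kappa'\in\widetilde{\BP}{}^{2j}(Z')$. Hence
\[
y=w^e\hat\kappa_*(\Sigma\xi)-p\hat\kappa'_*(\Sigma\xi')\in\tilde\ell_*W
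\]
maps to zero under the stabilization $\Sigma^\infty W\to\Sigma^{2j+1}\BP$.

Since $y$ comes from suspensions, its rationalization lies in the tensor product of $\ell_*$ with the primitives of $H_*(W;\QQ)$. As $W$ is a connected H-space, these primitives are $\pi_*W\otimes\QQ$, on which stabilization is injective. Therefore $y$ is torsion, and so $y=0$. The lemma follows because $w$ acts injectively on $\tilde\ell_*W/p$.
\end{proof}

\subsection{Construction of the bundles}
By the index theorems of Atiyah--Singer, Freed--Melrose and Zhang \cite{LM,FM,Zh}, the invariant $\langle M|E\rangle$ is the Kronecker pairing of $E$ with $\Ah[M]\in\KO_n(X;\Lambda)$; see \cite[Section 6]{Hu}. We use this description from now on.

\begin{theorem}\label{thm:lower}
Let $a\ge1$, $m=\lfloor(2a-2)/3\rfloor$ and $k=\nu_3(m!)$. There are a finite complex $X$ of dimension at most $4a$ and a non-zero $E\in\KO^0(X)$ such that $\langle M|E\rangle=0$ for every $\Lambda$ and every spin $\Lambda$-cycle $M$ of dimension less than $4a+4k$.
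\end{theorem}
\begin{proof}
If $k=0$, take a generator of $\widetilde{\KO}{}^0(S^{4a})$. Assume now $k\ge1$, and put $p=3$ and $D=2a-1$. Then $3m\le D-1$.

\emph{The space.} Take $f$ and $c$ from Lemma \ref{lem:relation}. By Lemma \ref{lem:realize}, $f=u_*\xi_1$ with $\xi_1\in\tilde\ell_{2D}(Z_1)$. Let $Z=Z_1\vee S^{2D}$, and let $u_0\in\widetilde{\BP}{}^{2D}(Z)$ be the generator on the sphere. Put
\[
\xi=\xi_1+[S^{2D}],\qquad \kappa=v_1^ku-cu_0 .
\]
Then $\kappa_*\xi=v_1^kf-c\in\Gamma_{D-1}\cap3\Gamma$.

Let $C$ be the mapping cone of $\hat\kappa:\Sigma Z\to W$, with collapse map $\pi:C\to\Sigma^2Z$. The double suspension of $\kappa$ factors through $\Sigma\hat\kappa$, so $\pi^*$ kills it. By Lemma \ref{lem:unstable}, the mod $3$ reduction of $\Sigma^2\xi$ equals $\pi_*\bar\xi$ for some $\bar\xi\in\tilde\ell_{4a}(C;\ZZ_3)$. Since $\ell$ is connective, $\bar\xi$ is carried by a finite subcomplex $X$ of the $4a$-skeleton of a CW model for $C$. Keep the names $u$, $u_0$, $\bar\xi$ for the resulting classes on $X$. Then $u_0\in\BP^{4a}(X)$ and
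\begin{equation}\label{eq:relationX}
cu_0=v_1^ku .
\end{equation}
Moreover, the images of $u_0$ and $\bar\xi$ in mod $3$ cohomology and homology pair to $\pm1$.

\emph{The bundle.} Use the ring map $\BP\to\mathrm{MU}_{(3)}\to\mathrm{MSO}_{(3)}\simeq\MSpin_{(3)}$ to regard $u$ and $u_0$ as spin cobordism classes. Since $\ell\simeq\ko_{(3)}$, we can pair $\Ah(u_0)$ with $\bar\xi$. The result lies in $\ko_0(\pt;\ZZ_3)=\KO_0(\pt;\ZZ_3)=\ZZ_3$ and can be computed in ordinary homology, so it is non-zero. A generator $\gamma\in\pi_4\KO$ is a unit at $3$. Hence
\[
E=\gamma^a\Ah(u_0)\in\KO^0(X)_{(3)}
\]
is non-zero.

\emph{The invariants.} The ring $\Omega=\pi_*\MSpin_{(3)}$ is polynomial over $\ZZ_{(3)}$ on generators of positive degree, which can be chosen to include the images of $v_1$ and $v_2$ \cite{St}. The module $(\Omega\otimes\Lambda)/v_1^k$ has a finite filtration with quotients $\Omega/v_1$ or $\Omega/(3,v_1)$. These are domains in which $c\ne0$, so $c$ acts injectively on the module.

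Let $M$ be a spin $\Lambda$-cycle of dimension $n$. By \eqref{eq:relationX},
\[
c\,\langle[M],u_0\rangle=v_1^k\,\langle[M],u\rangle\quad\text{in }\Omega\otimes\Lambda .
\]
So $\langle[M],u_0\rangle$ is divisible by $v_1^k$. It has degree $n-4a$, and therefore vanishes if $n<4a+4k$. Applying $\Ah$ shows that $\langle M|E\rangle$ is zero at the prime $3$ in this range.

As $k\ge1$, the range includes all framed cycles of dimension at most $4a$. These span $H_*(X;\QQ)$, so the Pontryagin character of $E$ is zero. Thus $E$ is a $3$-primary torsion element of $\KO^0(X)$ itself. Its invariants are $3$-primary torsion, so their vanishing at $3$ means that they vanish.
\end{proof}

\section{Optimal characteristic varieties}\label{sec5}

We assemble the primes to prove Theorem \ref{thm3}, and then dualize to obtain Theorems \ref{thm1} and \ref{thm2}. Throughout, $a=\lfloor d/4\rfloor$. By \eqref{eq:Nplus} and \eqref{eq:ak},
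\begin{equation}\label{eq:kplus}
a\le a_3(k_+)\le3k_++3 .
\end{equation}

\subsection{Proof of Theorem \ref{thm3}}
The cofiber of $\ko\to\KO$ has homotopy in degrees at most $-4$, and its group in degree $-4$ is torsion-free. So its homology of $X$ with coefficients in $\Lambda$ vanishes above degree $d-4$. Since $n\ge4a>d-4$, the map $\ko_n(X;\Lambda)\to\KO_n(X;\Lambda)$ is onto. It remains to show that $\Om_n(X;\Lambda)\to\ko_n(X;\Lambda)$ is onto at each prime $p$.

For $p=2$, the map $\MSpin_{(2)}\to\ko_{(2)}$ has a section by the Anderson--Brown--Peterson splitting \cite{ABP}.

Let $p$ be odd. Adams' splitting \cite{Ad} gives $\ko_{(p)}\simeq\bigvee_{0\le4i<q}\Sigma^{4i}\ell$. The homotopy of $\MSpin_{(p)}$ is concentrated in even degrees and maps onto that of $\ko_{(p)}$, so the fiber of $\Ah$ has even homotopy. Since $\BP$ has even cells, each composite $\Sigma^{4i}\BP\to\Sigma^{4i}\ell\to\ko_{(p)}$ lifts to $\MSpin_{(p)}$. It therefore suffices to show that
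\[
\rho:\BP_{n-4i}(X;\Lambda)\to\ell_{n-4i}(X;\Lambda)
\]
is onto for $0\le4i<q$.

Write $n-4i=n_0+qk$ with $d-q<n_0\le d$. Then $n_0\le4a$, because $4\mid n_0$. Also $k\ge0$, because $n-4i\ge4a+4-q>d-q$. The cokernel of multiplication by $w$ on $\ell_*(X;\Lambda)$ embeds in $H_*(X;\Lambda)_{(p)}$, which vanishes above degree $d$. Hence
\[
\ell_{n-4i}(X;\Lambda)=w^k\ell_{n_0}(X;\Lambda).
\]
We apply Theorem \ref{thm:lift} to the smash product of $X_+$ with the Moore spectrum of $\Lambda$. We only have to check that $4a\le qa_p(k)$.

If $p=3$, then $i=0$, $n_0=4a$ and $k\ge k_+$, so \eqref{eq:kplus} applies. If $p\ge5$, put $m=(p-1)(k+1)$. Then
\[
2m=qk+q\ge qk+4i+4=n-n_0+4\ge4k_++4 .
\]
Thus $qa_p(k)\ge8(m+1)\ge16k_++24\ge4a$, again by \eqref{eq:kplus}.\qed

\subsection{Proof of Theorem \ref{thm1}}
Following \cite{Hu}, we use Anderson duality \cite{An}. It states that for $n\equiv4\bmod8$ the Kronecker pairing gives isomorphisms
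\[
\KO_n(X;\QQ)\cong\Hom(\KO^0(X),\QQ),\qquad
\KO_n(X;\QQ/\ZZ)\cong\Hom(\KO^0(X),\QQ/\ZZ).
\]
A homomorphism $\KO^0(X)\to\ZZ$ defines an element of $\KO_n(X;\QQ)$ that dies in $\KO_n(X;\QQ/\ZZ)$. So it comes from $\KO_n(X)$. A homomorphism $\KO^0(X)\to\ZZ_r$ defines an element of $\KO_n(X;\QQ/\ZZ)$ killed by $r$. So it comes from $\KO_n(X;\ZZ_r)$. In both cases Theorem \ref{thm3} lifts the class to $\Om_n(X;\Lambda)$, which is the bordism group of spin $\Lambda$-cycles. This proves (i).

For (ii), write $\KO^0(X)$ as a sum of $t$ cyclic groups and apply (i) to the projections. Conversely, each invariant takes values in a cyclic group. A characteristic variety with $t'$ members thus embeds $\KO^0(X)$ in an abelian group with $t'$ generators, which forces $t\le t'$.\qed

\subsection{Proof of Theorem \ref{thm2}}
The lower bound is Theorem \ref{thm:lower}, since
\[
\nu_3\big(\lfloor(2a-2)/3\rfloor!\big)=\sum_{i\ge2}\lfloor(2a-2)/3^i\rfloor .
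\]
By Theorem \ref{thm1}, $N(d)\le n$ whenever $n\ge N_+(d)$ and $n\equiv4\bmod8$. One of $N_+(d)$ and $N_+(d)+4$ has this form, which gives the upper bound. Both bounds are $\frac43d+O(\log d)$, because $\nu_3(j!)=j/2+O(\log j)$.

In the stated range of $d$ we have $a=(3^{i+1}+3)/2$, so $\lfloor(2a-2)/3\rfloor=3^i$. Put $k=(3^i-1)/2$. The lower bound is $4a+4k=8\cdot3^i+4$, which is congruent to $4$ modulo $8$. On the other hand,
\[
\nu_3((6k+6)!)=\nu_3((3^{i+1}+3)!)=\frac{3^{i+1}+1}{2}=a-1 .
\]
So $N_+(d)\le4a+4k$, and Theorem \ref{thm1} gives $N(d)\le4a+4k$.\qed

\subsection{Examples}
\begin{example}[Exact values]
Theorem \ref{thm2} gives $N(24)=28$, $N(60)=76$ and $N(168)=220$. In general $N(d)=\frac43d-4$ for $d=2\cdot3^{i+1}+6$ with $i\ge1$.
\end{example}

\begin{example}[Manifolds]\label{ex:manifold}
If $X$ is a compact $d$-manifold, possibly with corners, then Theorem \ref{thm1} holds for every $n\equiv4\bmod8$ with $n\ge d-2$. Only the surjectivity of $\Ah$ needs checking, and at the prime $2$ the proof of Theorem \ref{thm3} used only $n>d-4$.

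At an odd prime, the transfer for the orientation cover lets us assume that $X$ is oriented. Poincar\'e duality then turns $\Ah$ into a map of reduced cohomology groups of $X/\partial X$, in degree $d-n\le2$ and with coefficients in $\Lambda$. After smashing with a sphere or a Moore space, it becomes $\widetilde{\MSpin}{}^4(Y)\to\widetilde{\KO}{}^4(Y)$ for a connected finite complex $Y$. This map is onto, because the first symplectic Pontryagin class of Conner and Floyd \cite{CF} splits it.

A $d$-dimensional complex thickens to a manifold of dimension $2d+1$, so this argument yields the bound of about $2d$ mentioned in the introduction.
\end{example}

\end{document}
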